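\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\td}{\mathrm{d}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tQ}{\tau_{\rm QSL}}
\newcommand{\tM}{\tau_{\rm M}}

\begin{document}
\title{Exact Markovian speed limit and maximal non-Markovian speed-up of the field evolution in cavity QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atoms with collective coupling $G=g\sqrt N$ accelerate the evolution of a cavity field. We determine how much of this acceleration requires information backflow. Optimizing over all spectra of the atomic environment, at any cavity and atomic decay rates $\kappa$ and $\gamma$, we find the exact shortest time in which Markovian dynamics can empty the cavity, and we construct an environment that attains it. This time is given by elliptic integrals, through the ground state of a nonlinear Schr\"odinger equation in a box. Backflow shortens it by a factor of exactly two for $\kappa=\gamma/2$, by less for $\kappa>\gamma/2$, and by more, without bound, for $\kappa<\gamma/2$. Both optimal speeds grow as $\sqrt N$, so that memory shows in the prefactor and not in the scaling.
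\end{abstract}

\maketitle

Resetting a qubit and emptying a resonator both rely on an environment to remove an excitation quickly. The time that this takes is constrained by quantum speed limits (QSLs), known for isolated systems~\cite{mt} and for open ones~\cite{taddei,delcampo,dl,shiraishi}. Deffner and Lutz found that non-Markovian dynamics can lower the QSL time~\cite{dl}. Cimmarusti \emph{et al.} then treated $N$ atoms as a tunable environment of an optical cavity mode~\cite{cimm}. They measured a refilling rate that grows linearly with $g\sqrt N$, and ascribed it to non-Markovianity because a measure of information backflow grows along with it.

Later work qualified this connection. It holds in particular models~\cite{xu,cianciaruso} but not in general, and speed-ups also occur under divisible dynamics~\cite{teittinen}. Most recently, Moody \emph{et al.} compared a non-Markovian evolution with a divisible one whose rates have the same magnitude, and distinguished transient from permanent relaxation~\cite{moody}. These studies evaluate speeds and bounds along given evolutions. Optimal reset has been studied for a given environmental spectrum~\cite{huang}, and there are sharp uncertainty relations for the moments of an absorption time~\cite{kiukas}. To attribute a speed-up to memory, however, one has to know how fast the \emph{best Markovian environment of the same coupling strength} is. To our knowledge this has not been determined.

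This letter solves that problem for the complete emptying of the cavity, with arbitrary losses. For $\kappa=\gamma/2$ it reduces to an extremal problem of Fourier analysis solved by Bohman~\cite{bohman}. For all other rates, including those of Ref.~\cite{cimm}, the constraint becomes nonlinear, and we prove the corresponding nonlinear extension of Bohman's theorem.

\paragraph{Theoretical predictions.}

We use the master equation of Refs.~\cite{cimm,carmichael}, with field decay rate $\kappa\ge0$, but give each atom its own constant coupling $g_j$, detuning $\Delta_j$, and decay rate $\gamma_j\ge\gamma\ge0$. The atoms start in the ground state. The amplitude $u(t)$ for a photon to remain in the undriven cavity obeys
\begin{equation}
\begin{split}
\dot u&=-\kappa u+\textstyle\sum_j g_j u_j,\\
\dot u_j&=-(\gamma_j/2+i\Delta_j)u_j-g_ju,
\end{split}
\end{equation}
with $u(0)=1$ and $u_j(0)=0$. A weak drive $\varepsilon$ switched on at $t=0$ builds up the field $\varepsilon\int_0^tu\,\td t'$. Thus $u$ is also the speed at which the cavity refills.

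Set $w=e^{\gamma t/2}u$ and $k=\kappa-\gamma/2$. Eliminating the atoms gives
\begin{equation}
\label{eq:volterra}
\dot w(t)=-kw(t)-\int_0^t\!\td t'\!\int\!\td\nu(\Delta)\,e^{-i\Delta(t-t')}w(t').
\end{equation}
Atom $j$ contributes to $\nu$ a weight $g_j^2$ at $\Delta_j$, spread into a Lorentzian if $\gamma_j>\gamma$. We call any positive measure $\nu$ of total weight $G^2$ an \emph{environment of coupling $G$}. This includes continuous spectra, and $G=g\sqrt N$ for identical atoms. The function $w$ is $C^2$ on $[0,\infty)$, with $\dot w(0)=-k$ and $\ddot w(0)=k^2-G^2$. Its Laplace transform is
\begin{equation}
\label{eq:laplace}
W(s)=\frac1{Z(s)+k},\qquad Z(s)=s+\int\frac{\td\nu(\Delta)}{s+i\Delta}.
\end{equation}

On field states with at most one photon the reduced dynamics is exactly $\rho_{11}\to|u|^2\rho_{11}$, $\rho_{10}\to u\rho_{10}$. A zero of $u$ therefore marks the arrival of the one-photon state at the orthogonal vacuum. The non-Markovianity $\mc N$ is the total increase of the trace distance, maximized over pairs of such states~\cite{blp}. This distance is $(d_1^2|u|^4+d_2^2|u|^2)^{1/2}$ with $d_1^2+d_2^2\le1$. Its derivative with respect to $|u|$ lies in $[0,2]$, and equals $1$ for $d_2=1$. Hence
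\begin{equation}
\label{eq:blp}
\mc I\le\mc N\le2\mc I,
\end{equation}
where $\mc I$ is the total increase of $|u|$. As in Ref.~\cite{cimm}, \emph{Markovian} means $\mc N=0$. For these maps this is the same as complete positive divisibility.

Two times govern the problem. The first is
\begin{equation}
\label{eq:tQ}
\tQ=\int_0^{\pi/2}\!\frac{\td\theta}{G+k\sin\theta\cos\theta}
=\frac{\arccos(k/2G)}{\sqrt{G^2-k^2/4}},
\end{equation}
continued analytically for $k\ge2G$, with $\tQ=\infty$ for $G\le-k/2$. For the second, let $K(m)$ and $E(m)$ be the complete elliptic integrals of parameter $m\in(-\infty,1)$, and $D=E-(1-m)K$. We define $\tM>0$ and $m$ by
\begin{equation}
\label{eq:tM}
\begin{split}
k\tM&=2KD,\\
(G\tM)^2&=\frac{4K^2}{3}\left[D^2+1-2m+\frac{m(1-m)K}{D}\right].
\end{split}
\end{equation}
The solution exists and is unique, except for $G\le-k/\sqrt3$, where we set $\tM=\infty$. The case $k=0$ is the limit $m\to0$, which gives $\tM=\pi/G$. We prove four statements about environments of coupling $G>0$.

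(i) If $u(T)=0$, then $T\ge\tQ$. Resonant atoms with $\gamma_j=\gamma$ attain this bound whenever it is finite.

(ii) If $u(t)=0$ for all $t\ge T$, and in particular if $u(T)=0$ and the dynamics is Markovian, then $T\ge\tM$. A Markovian environment attains this bound whenever it is finite.

(iii) For $\tQ<\infty$, the speed-up of the best environment over the best Markovian one satisfies
\begin{equation}
\label{eq:ratio}
\frac{\tM}{\tQ}\;
\begin{cases}
\in(1,2), & \kappa>\gamma/2,\\
=2, & \kappa=\gamma/2,\\
>2, & \kappa<\gamma/2.
\end{cases}
\end{equation}
In the last case it is infinite for $|k|/2<G\le|k|/\sqrt3$.

(iv) Let $\kappa,\gamma>0$, and let $T_\eta$ be the infimum of the times $T$ at which some \emph{finite} ensemble has $|u(T)|+\mc N\le\eta$. Then $T_\eta\to\tM$ as $\eta\to0$.

Statement (ii) is the main result. Statement (i) is the Mandelstam--Tamm argument~\cite{mt} with losses included. To see it, write Eq.~\eqref{eq:volterra} as $\dot w=-kw+\int\chi\,\td\nu$ and $\dot\chi=-i\Delta\chi-w$, with $\chi\in L^2(\nu)$ and $\chi(0)=0$. The vector $(w,\chi)$ never vanishes, and
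\[
\frac{\td|w|}{\td t}\ge-k|w|-G\|\chi\|,\qquad \frac{\td\|\chi\|}{\td t}\le G|w|.
\]
The angle $\theta=\arctan(\|\chi\|/|w|)$ thus obeys $\dot\theta\le G+k\sin\theta\cos\theta$, and it must go from $0$ to $\pi/2$. Equality holds up to the first zero if $\nu$ is concentrated at $\Delta=0$.

\paragraph{Markovian speed limit.}

Suppose that $w(t)=0$ for $t\ge T$. We will find a function $p\in H^1(0,T)$ with $p(0)=p(T)=0$ and $\int|p|^2=1$ such that
\begin{equation}
\label{eq:cost}
\begin{split}
G^2&=\int_0^T\big|p'+k(2n-1)p\big|^2\,\td x\\
&=\frac{k^2}3+\int_0^T\left(|p'|^2-2k|p|^4\right)\td x,
\end{split}
\end{equation}
where $n(x)=\int_0^x|p|^2$. The two forms agree by partial integration. The idea is to read $1-2kW$ as a scattering coefficient of a Zakharov--Shabat system, for which Eq.~\eqref{eq:cost} is a trace formula~\cite{zs}, and to recover the potential $p$ by layer stripping~\cite{layer}. Compactly supported potentials are characterized in the self-adjoint case in Ref.~\cite{korotyaev}. We give a direct argument for both signs of $k$.

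\emph{Step 1: factorization.} The transform $W$ is entire, and $\re W-k|W|^2=|W|^2\re Z\ge0$ for $\re s>0$. On the imaginary axis $2\re W-2k|W|^2$ is the Fourier transform of
\[
r(t)=w(t)-2k\int_0^\infty w(t+t')\,\bar w(t')\,\td t'\quad(t\ge0),
\]
extended by $r(-t)=\bar r(t)$. So $r$ is continuous, positive definite, and zero outside $[-T,T]$. By the Boas--Kac theorem~\cite{boas}, every such function is the autocorrelation of some $\phi\in L^2$ that vanishes outside $[0,T]$. For $t\ge0$ this means
\begin{equation}
\label{eq:auto}
w(t)=\!\int_0^\infty\!\!\big[\phi(t+t')\bar\phi(t')+2k\,w(t+t')\bar w(t')\big]\td t'.
\end{equation}
The initial values of $w$ give $\re\dot r(0^+)=0$ and $\ddot r(0^+)=-G^2-k^2+2k\|\dot w\|^2$, with the norm of $L^2(0,\infty)$. Since $\int_{\mathbb R}|\phi(t'+t)-\phi(t')|^2\td t'=2\re[r(0)-r(t)]=O(t^2)$, we have $\phi\in H^1(\mathbb R)$. In particular $\phi(0)=0$, and
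\begin{equation}
\label{eq:energy}
\|\dot\phi\|^2+2k\|\dot w\|^2=G^2+k^2.
\end{equation}

\emph{Step 2: layer stripping.} Take $w$ and $\phi$ as data at $x=T$, and solve
\begin{equation}
\label{eq:flow}
\begin{gathered}
\partial_xw=\bar p\,\phi,\qquad(\partial_x+\partial_t)\phi=-2kp\,w,\\
p(x)=\phi(x,0),
\end{gathered}
\end{equation}
for $t\ge0$ and decreasing $x$. We mean the integral form
\begin{equation}
\label{eq:mild}
\begin{split}
w(x,t)&=w(t)-\int_x^T\bar p(y)\phi(y,t)\,\td y,\\
\phi(x,t)&=\phi(t+T-x)\\
&\quad+2k\int_x^Tp(y)\,w(y,t+y-x)\,\td y.
\end{split}
\end{equation}
Work with functions in $H^1(0,\infty)$ that vanish for $t\ge T$. Left shifts are strongly continuous contractions on this space, and evaluation at $t=0$ is bounded. Picard iteration therefore gives a unique local solution. By Gr\"onwall's inequality it continues as long as $\int_x^T|p|$ stays bounded.

The Laplace transforms in $t$ obey
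\begin{equation}
\label{eq:ZS}
\partial_xW=\bar p\,\Phi,\qquad\partial_x\Phi=-s\Phi+p\,(1-2kW),
\end{equation}
and consequently
\begin{equation}
\label{eq:balance}
\partial_x\left(2\re W-2k|W|^2-|\Phi|^2\right)=2(\re s)|\Phi|^2.
\end{equation}
Taking $\re s=0$ shows that Eq.~\eqref{eq:auto} holds at every $x$.

Let $n(x)=w(x,0)=1-\int_x^T|p|^2$. We claim that $n\ge0$. For $k\ge0$ this is Eq.~\eqref{eq:auto} at $t=0$. For $k<0$ consider $R=1-2kW$. On the imaginary axis $|R|^2=1-2k|\Phi|^2\ge1$. Moreover, $R\to1$ as $|s|\to\infty$ in $\re s\ge0$, locally uniformly in $x$. At $x=T$, $R=(Z-k)/(Z+k)$ has no zeros with $\re s>0$, so by the argument principle it has none at any $x$. The maximum principle for $1/R$ gives $|R|\ge1$ in this half plane. As $R=1+2|k|n/s+o(1/s)$ for $s\to+\infty$, the claim follows. Hence $\int_x^T|p|^2\le1$, and the solution extends to $x=0$.

\emph{Step 3: the support shrinks.} Let $\ell(x)=\sup_{t\ge x}|\phi(x,t)|$, and let $C$ denote constants independent of $x$. For $t\ge x$, Eq.~\eqref{eq:auto} gives
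\[
|w(x,t)|\le C\ell(x)+C\int_t^T|w(x,t')|\,\td t',
\]
so that $\sup_{t\ge x}|w(x,t)|\le C\ell(x)$ by Gr\"onwall's inequality. Equation~\eqref{eq:mild} then gives $\ell(x)\le C\int_x^T\ell$, whence $\ell=0$. Thus $w$ and $\phi$ vanish for $t\ge x$, and identically at $x=0$. It follows that $p(0)=0$ and $n(0)=0$, so $\int|p|^2=1$. Step 1 gives $p(T)=0$.

\emph{Step 4: the coupling.} Differentiating Eq.~\eqref{eq:mild} at $t=0$ with respect to $x$ shows that $p\in H^1$ and $p'=-J-2knp$, where
\[
J(x)=\dot\phi(T-x)+2k\int_x^Tp(y)\,(\partial_tw)(y,y-x)\,\td y
\]
is the value of $\partial_t\phi$ at $t=0$. The pair $(\partial_tw,\partial_t\phi)$ solves the two differential equations \eqref{eq:flow} along almost every characteristic. Therefore
\[
(\partial_x+\partial_t)|\partial_t\phi|^2+2k\,\partial_x|\partial_tw|^2=0.
\]
Integrating over $0\le x\le T$, $t\ge0$, and using Eq.~\eqref{eq:energy}, we obtain $G^2+k^2=\int|J|^2=\int|p'+2knp|^2$. This is Eq.~\eqref{eq:cost}, because $\re\int\bar p\,[p'+k(2n-1)p]=0$.

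\emph{Step 5: minimization.} Let $\mc G(T)^2$ be the infimum of the right side of Eq.~\eqref{eq:cost} over all admissible $p$. We have shown that $G\ge\mc G(T)$. The functional is a Gross--Pitaevskii energy in a box, whose stationary states are known~\cite{carr}. Since $\int|p|^4\le\|p'\|$, it is coercive, and a minimizer $p\ge0$ exists. It satisfies
\begin{equation}
\label{eq:GP}
p''=\mu p-4kp^3,\qquad p'^2=c+\mu p^2-2kp^4,
\end{equation}
with $c=p'(0)^2>0$. By uniqueness for this equation, $p$ is positive in $(0,T)$ and symmetric about its maximum $A=p(T/2)$. With $\lambda^2=-p''(T/2)/A=2kA^2+c/A^2>0$ and $m=2kA^2/\lambda^2<1$,
\begin{equation}
\label{eq:cn}
p(x)=A\,\mathrm{cn}\big(\lambda(x-T/2)\,\big|\,m\big).
\end{equation}
The boundary condition gives $\lambda T=2K$. Normalization gives $A^2=m\lambda/2D$, since $D=m\int_0^K\mathrm{cn}^2$. Hence $kT=2KD$. This fixes $m$, because
\[
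2\,\frac{\td(KD)}{\td m}=K^2+\frac{D^2}{m(1-m)}>0,
\]
where for $m<0$ we used $|D|<|m|K$. Equations~\eqref{eq:GP} also give
\[
\textstyle\int p'^2=-\mu+4k\int p^4=cT+\mu-2k\int p^4,
\]
so that $\mc G^2=(k^2+cT-\mu)/3$. Here $\mu=(2m-1)\lambda^2$ and $cT=\lambda^2m(1-m)K/D$. Thus Eq.~\eqref{eq:tM} states precisely that $\mc G(\tM)=G$.

The function $\mc G$ is strictly decreasing, since a minimizer extended by zero is admissible but not minimal in a longer box. By rescaling, $T^2(\mc G^2-k^2/3)$ is a finite concave function of $kT$, equal to $\pi^2$ at zero. So $\mc G$ is continuous and diverges as $T\to0$. As $T\to\infty$ it tends to $|k|/\sqrt3$ for $k\le0$, as a sine trial function shows. For $k>0$ it tends to zero, since one may truncate the soliton $\sqrt{k/2}\,\mathrm{sech}(kx)$, for which the first integrand in Eq.~\eqref{eq:cost} vanishes. This proves the claims about the solution of Eq.~\eqref{eq:tM}, and the bound $T\ge\tM$.

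\paragraph{Optimal environment.}

It remains to realize the minimizer by a spectrum $\nu$, and to exclude backflow before $T=\tM$. Take $p$ from Eq.~\eqref{eq:cn}, and solve Eqs.~\eqref{eq:flow} forward on $0\le t\le x\le T$:
\begin{equation}
\label{eq:forward}
\begin{split}
w(x,t)&=\int_t^xp(y)\phi(y,t)\,\td y,\\
\phi(x,t)&=p(x-t)-2k\!\int_{x-t}^x\!p(y)w(y,t+y-x)\,\td y.
\end{split}
\end{equation}
This linear Volterra system has a smooth solution that vanishes at $t=x$, and we extend it by zero to $t>x$. Our candidate is $u(t)=e^{-\gamma t/2}w(T,t)$. It has $u(0)=1$ and vanishes for $t\ge T$.

Define $v=-(\partial_t+k)w$ and $\psi=-(\partial_t+k)\phi$. The boundary value
\[
b(x)=\psi(x,0)=p'+k(2n-1)p
\]
is odd about $T/2$, and $\int b^2=G^2$. By Eq.~\eqref{eq:ZS}, the transforms $V=n-(s+k)W$ and $\Psi=p-(s+k)\Phi$ obey $\partial_xV=p\Psi$ and $\partial_x\Psi=-s\Psi-2kpV+b$. Since $p(T-x)=p(x)$, the $x$ derivative of
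\[
[1-2kW(T-x)]\,V(x)+\Phi(T-x)\,\Psi(x)
\]
equals $b(x)\Phi(T-x)$. Integrating and inverting the transform yields
\begin{equation}
\label{eq:v}
v(T,t)=\int_0^{T/2}b(x)\,[\phi(T-x,t)-\phi(x,t)]\,\td x.
\end{equation}
In particular, $v(T,0)=0$ and $\partial_tv(T,0)=\int_0^Tb^2=G^2$.

Now put $Z=1/W-k$ at $x=T$. Integrating Eq.~\eqref{eq:balance} shows that $\re W-k|W|^2>0$ for $\re s>0$, so $Z$ is analytic there with positive real part. Furthermore, $Z-s=V/W\sim G^2/s$ as $s\to+\infty$. By Nevanlinna's representation theorem~\cite{akhiezer}, a function with these properties has the form \eqref{eq:laplace} with a positive measure $\nu$ of weight $G^2$. The candidate is therefore generated by the environment
\begin{equation}
\label{eq:nu}
\td\nu(\Delta)=\frac1\pi\,\re Z(0^+-i\Delta)\,\td\Delta,
\end{equation}
understood as a weak limit.

To prove that it is Markovian, note that Eqs.~\eqref{eq:GP} imply
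\begin{equation}
\label{eq:key}
(b/p)'=(p'/p)'+2kp^2=-c/p^2.
\end{equation}
Hence $b>0$ on $(0,T/2)$. Next let $h=\phi/p$ and $z=p\,\partial_xh$. Differentiating $(\partial_x+\partial_t)h=-(p'/p)h-2kw$ with respect to $x$ and using Eq.~\eqref{eq:key} gives
\[
\partial_xh=z/p,\qquad(\partial_x+\partial_t)z=c\,h/p.
\]
These coefficients are positive for either sign of $k$. To avoid the zeros of $p$, replace the lower limit $t$ in the first of Eqs.~\eqref{eq:forward} by $t+\delta$, and restrict to $t+\delta\le x\le T-\delta$. Then $\phi(t+\delta,t)=p(\delta)$ and $h(x,0)=1$, so that
\begin{align*}
h(x,t)&=\frac{p(\delta)}{p(t+\delta)}+\int_{t+\delta}^x\frac{z(y,t)}{p(y)}\,\td y,\\
z(x,t)&=c\int_{x-t}^x\frac{h(y,t+y-x)}{p(y)}\,\td y.
\end{align*}
Iteration gives $h\ge0$ and $z\ge0$. As $\delta\to0$ the solutions of the modified Eqs.~\eqref{eq:forward} converge uniformly to the original one. Hence $\phi\ge0$, and $\phi/p$ is nondecreasing in $x$. The first fact gives $w\ge0$. The second makes the bracket in Eq.~\eqref{eq:v} nonnegative. We conclude that
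\begin{equation}
u\ge0,\qquad\dot u+\kappa u=-e^{-\gamma t/2}\,v(T,t)\le0.
\end{equation}
So $\mc N=0$, which completes the proof of (ii). In fact the field never decays more slowly than in the bare cavity. For $k=0$ the construction returns Bohman's function $w=(1-Gt/\pi)\cos Gt+\pi^{-1}\sin Gt$ on $[0,\pi/G]$.

\paragraph{Non-Markovian speed-up.}

We turn to (iii), where the case $k=0$ is immediate. For $k>0$ and positive $p$, use $n$ as the variable and write $p^2=2[f(n)+kn(1-n)]$, with $f(0)=f(1)=0$. Equation~\eqref{eq:cost} and $\td n=p^2\td x$ become
\begin{equation}
\label{eq:f}
G^2=\int_0^1\!f'^2\,\td n,\qquad T=\int_0^1\!\frac{\td n}{2[f+kn(1-n)]}.
\end{equation}
The Cauchy--Schwarz inequality on $[0,n]$ and $[n,1]$ gives $f\le G\sqrt{n(1-n)}$. Equality cannot hold for all $n$, as $f'$ is square integrable. Substituting $n=\sin^2\theta$ gives $\tM>\tQ$.

For the upper bound choose $f=(G/\pi)\sin^2\xi$, where $\pi n=\xi-\sin\xi\cos\xi$ and $0\le\xi\le\pi$. Then $\int f'^2\td n=G^2$, and
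\[
\tM\le\int_0^\pi\!\frac{\td\xi}{G+k\pi n(1-n)/\sin^2\xi}.
\]
Since $2\tQ=\int_0^\pi\td\xi/(G+\frac k2\sin\xi)$, it suffices to show that $2\pi n(1-n)\ge\sin^3\xi$, strictly on an interval. By symmetry we may take $n\le1/2$. For $n\le1/4$ the inequality follows from $\pi n=2\int_0^\xi\sin^2\ge\frac23\sin^3\xi$. For $n\ge1/4$ its left side is at least $3\pi/8>1$.

For $k<0$, Eq.~\eqref{eq:cost} gives $\mc G(T)^2\ge k^2/3+\pi^2/T^2+2|k|/T$. Put $|k|=2G\sin\alpha$, so that $2\tQ=(\pi+2\alpha)/(G\cos\alpha)$. Using $\tan\alpha\ge\alpha$, we find
\[
\frac{\mc G(2\tQ)^2-G^2}{G^2\cos^2\alpha}\ge\frac{\tan^2\alpha}3+\left(\frac{2\alpha}{\pi+2\alpha}\right)^2>0.
\]
Hence $\tM>2\tQ$, and Eq.~\eqref{eq:ratio} is proved.

Statement (iv) is needed because a finite ensemble has an analytic $u$, which cannot vanish on an interval. Suppose that a sequence of ensembles has $|u(T')|+\mc N\to0$ at times $T'\le T$. By Eq.~\eqref{eq:blp}, $u(t)\to0$ for every $t\ge T$. A subsequence of the spectra converges vaguely to some $\nu$ of weight at most $G^2$, and the transforms \eqref{eq:laplace} converge for $\re s>|k|$. The bounds $|w|\le e^{|k|t}$ and $|\dot w|\le(|k|+G)e^{|k|t}$ then give locally uniform convergence to the amplitude of $\nu$. That amplitude vanishes for $t\ge T$, so $G\ge\mc G(T)$ and $T\ge\tM$.

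Conversely, approximate the spectrum \eqref{eq:nu} weakly by finitely many atoms of total weight $G^2$. Then $u$ and $\dot u$ converge locally uniformly to those of the optimal environment, so the positive part of $\td|u|/\td t$ tends to zero almost everywhere. It is dominated by $(\kappa+G)e^{-\min(\kappa,\gamma/2)t}$. Hence $\mc N\to0$ and $u(\tM)\to0$, which proves (iv).

\paragraph{Consequences for experiments.}

For many atoms Eqs.~\eqref{eq:tQ} and \eqref{eq:tM} reduce to
\begin{equation}
\tQ\simeq\frac\pi{2G}-\frac{k}{2G^2},\qquad\tM\simeq\frac\pi G-\frac{3k}{2G^2}.
\end{equation}
A speed proportional to $g\sqrt N$ is therefore possible with no backflow at all, and this scaling alone does not establish a non-Markovian origin. A zero of the ring-down signal before $\tM$ does. For the rates of Ref.~\cite{cimm}, $(g,\kappa,\gamma)/2\pi=(3.2,4.5,6.0)$~MHz, the formulas give $\tQ\approx68$~ns and $\tM\approx128$~ns at $N=1$, and $24$~ns and $46$~ns at $N=10$.

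These rates have $k>0$. Resonant atoms then produce a zero of $u$, followed by a revival, for every $G>0$. With $\mc N$ as defined above, the onset of non-Markovianity near $N\simeq1$ reported in Ref.~\cite{cimm} is thus a crossover and not a strict threshold.

\paragraph{Concluding remarks.}

We have found the fastest Markovian environment at given coupling and losses, and with it the exact gain in speed that information backflow allows. The results apply equally to a qubit decaying into a vacuum reservoir, the setting of Ref.~\cite{dl}, which obeys the same amplitude equation. Statement (ii) also shows that backflow cannot hasten a \emph{permanent} reset: any environment that empties the cavity before $\tM$ later returns part of the excitation. Spectral hole burning in spin ensembles~\cite{krimer} is a possible route to the optimal spectrum.

Our analysis assumes the rotating-wave approximation, constant parameters, and at most one excitation or a weak drive. It concerns the amplitude that determines the reduced dynamics, and not the slope of $g^{(2)}(\tau)$ used in Ref.~\cite{cimm}, which also depends on the state prepared by the first detection. Statement (iv) gives no rate of convergence, and the exact trade-off between time, residual field, and a finite amount of backflow remains open.

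\end{document}
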